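# The optimal logarithmic stability exponent in the Gel'fand–Calderón problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the difference of two bounded potentials is determined at resolution $h$ by the Dirichlet-to-Neumann maps at cost $e^{C/h}$, in every dimension $d\ge2$ and every $L^q$ norm. Consequently, a difference of smoothness $s$ obeys a logarithmic stability estimate with exponent $s$. Real-valued examples show that this exponent is optimal. In particular, Novikov's exponent $m-d$ holds in all dimensions, under much weaker hypotheses, and cannot be increased.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain. Throughout, $v_1,v_2$ are complex potentials with $\|v_j\|_{L^\infty(\Omega)}\le N$, and $0$ is not a Dirichlet eigenvalue of $-\Delta+v_j$. Let $\Phi_j$ be the Dirichlet-to-Neumann maps, and put
$$w=v_1-v_2,\qquad \delta=\|\Phi_1-\Phi_2\|.$$
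The operator norm may be that of $H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$, of $L^2(\partial\Omega)$, or of $L^\infty(\partial\Omega)$. All our results hold for each choice. We seek the best exponent $s$ in
$$\|w\|_{L^q(\Omega)}\le C\big(\log(3+\delta^{-1})\big)^{-s}.\tag{1.1}$$

### Previous results

Alessandrini [1] proved the first estimate of this type. Novikov [14] obtained $s=m-d$ for $d=3$ and $q=\infty$, when both potentials are compactly supported and bounded in $W^{m,1}$, $m>d$. He expected this to be almost optimal. The best related results known to me are the following.

* **Dimensions $d\ge3$.** Isaev and Novikov obtained $s=(m-d)/d$ in Novikov's class, with explicit energy dependence [9]. For $d=3$ they treated bounded potentials with a regular, compactly supported difference [10]. There the exponents are $2(m-3)/3$ in $L^\infty$, and $2m/3$ in $L^2$ for $w\in H^m$.
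* **Analytic differences.** For bounded potentials, $d\ge3$ and periodic analytic $w$, Liimatainen, Salo and Trad [11] recover frequencies up to $\rho$ at cost $\exp(C\rho^{d/2})$. They obtain the modulus $\exp(-c|\log\delta|^{2/d})$ for the low Fourier modes.
* **Dimension $2$.** After [15], Santacesaria obtained $s=m-2$ for potentials of conductivity type [16], and at large energies [17]. For general potentials in $H^t$, $0<t\le1$, $t\ne1/2$, with $w\in H^t_0$, Blåsten, Imanuvilov and Yamamoto [3] obtained $s=t/2$ in $L^2$.
* **Instability.** By Mandache [13] (see also [8]), the exponent in Novikov's class is at most $m(2d-1)/d$ for real potentials, and at most $m$ for complex potentials.

### New results

Define the modulus of continuity inside $\Omega$ by
$$\omega_q(w,h)=\sup_{|t|\le h}\|w(\cdot+t)-w\|_{L^q(\Omega\cap(\Omega-t))}.$$

**Theorem 1.** There is $C=C(\Omega,N)$ such that, for all $1\le q\le\infty$ and $0<h\le1$,
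$$\|w\|_{L^q(\Omega)}\le e^{C/h}\delta+C\,\omega_q(w,h).$$

Let $B^s_{q,\infty}(\Omega)$ be the space of restrictions to $\Omega$ of the Besov space $B^s_{q,\infty}(\mathbb R^d)$.

**Theorem 2.** Let $s>0$, $1\le q\le\infty$ and $\|w\|_{B^s_{q,\infty}(\Omega)}\le M$. Then (1.1) holds with $C=C(\Omega,N,M,s,q)$. In particular, if $w$ is bounded in $W^{m,p}(\Omega)$, with $m\in\mathbb N$ and $1\le p\le\infty$, then (1.1) holds with
$$s=m-d\,(1/p-1/q)_+\tag{1.2}$$
whenever this number is positive.

The case $p=1$, $q=\infty$ is Novikov's estimate, now in every dimension $d\ge2$. It needs no support condition and no smoothness of the individual potentials. It also holds under the weaker assumption $w\in C^{m-d}(\overline\Omega)$. For $w\in C^m(\overline\Omega)$, the exponent improves from $m-d$ to $m$. The $L^2$ exponents $2m/3$ and $t/2$ above improve to $m$ and $t$.

**Theorem 3 (optimality).** Let $\Omega$ be the unit ball and $N,M,s>0$. Let either $\mathcal X=B^s_{q,\infty}(\mathbb R^d)$, or $\mathcal X=W^{m,p}(\mathbb R^d)$ with $s$ given by (1.2) and with $p\ge q$ or $mp\ge d$. For every large integer $n$ there are real $v_1,v_2$, supported in $\{|x|\le1/2\}$, such that
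$$\|v_j\|_\infty\le N,\qquad\|v_j\|_{\mathcal X}\le M,\qquad\delta\le Ce^{-n/2},\qquad\|v_1-v_2\|_q\ge cn^{-s}.$$
Here $c,C>0$ do not depend on $n$.

Thus the rate (1.1) is attained. In Novikov's class the optimal exponent is exactly $m-d$, even for real potentials.

**Corollary 4.**

1. If $w$ is a linear combination of indicators of cubes contained in $\Omega$, taken from a grid of mesh $h_0\le1$, then $\|w\|_2\le e^{C/h_0}\delta$.
2. If $\Omega=(-\pi,\pi)^d$ and the Fourier coefficients of $w$ satisfy $|w_k|\le Me^{-\sigma|k|}$ with $\sigma>0$, then $\|w\|_\infty\le C\delta^\theta$. Here $C,\theta>0$ depend only on $d,N,M,\sigma$.

For a partition into $n$ equal cubes, part 1 gives the Lipschitz constant $\exp(Cn^{1/d})$, compared with $\exp(Cn^{4/7})$ for $d=3$ in [2]. Part 2 improves the sub-Hölder estimate of [11] to a Hölder estimate.

### Method

We use the exponentially growing solutions of Faddeev and Sylvester–Uhlmann [20], and those of Bukhgeim [4]. As in [2, 10, 11], we absorb an error that is linear in $w$. The new point is to make this error small in $L^q$ while keeping the growth rate of the solutions comparable to the highest frequency recovered.

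For $d\ge3$ we average over the parameters of the solutions, an idea used by Haberman and Tataru [7], and compute the averaged first-order error exactly. For $d=2$ we use linear phases at high frequencies and quadratic phases at low frequencies.

## 2. Reduction to two frequency estimates

In Sections 2–4 we assume, after a dilation, that $\overline\Omega$ lies in the open unit ball $B$. We extend $v_j$ and $w$ by zero. Unless indicated otherwise, constants depend only on $\Omega$ and $N$.

If $(-\Delta+v_j)u_j=0$ in $B$, interior regularity gives $\|u_j\|_{C^1(\overline\Omega)}\le C\|u_j\|_{L^2(B)}$. Alessandrini's identity $\int wu_1u_2=\int_{\partial\Omega}u_2(\Phi_1-\Phi_2)u_1$ therefore gives
$$\Big|\int wu_1u_2\Big|\le C\delta\,\|u_1\|_{L^2(B)}\|u_2\|_{L^2(B)}.\tag{2.1}$$

Write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, and let $m(D)$ denote the Fourier multiplier with symbol $m$. Fix a real radial $\chi\in C_c^\infty(2B)$ equal to $1$ on $B$. Set
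$$S_\lambda=\chi(D/\lambda),\qquad P_\lambda=S_\lambda-S_{\lambda/2}=\psi(D/\lambda),$$
so that $\psi$ is supported in $1/2\le|\xi|\le2$. We use the translation-invariant norm
$$[f]_q=\sup_{z\in\mathbb R^d}\|f\|_{L^q(z+B)}.$$
It satisfies $[k*f]_q\le\|k\|_1[f]_q$. For this norm, and the mixed Lebesgue norms used below, Minkowski's inequality gives
$$\|f-S_\lambda f\|+\|P_\lambda f\|\le C\lambda^{-1/2}\sup_{t\ne0}|t|^{-1/2}\|f(\cdot+t)-f\|.\tag{2.2}$$

**Proposition 5.** The following hold uniformly in $1\le q\le\infty$.

(a) For all $\lambda\ge1$ and $\varepsilon>0$,
$$[S_\lambda w]_q\le C_{\lambda,\varepsilon}\,\delta+\varepsilon\|w\|_q.$$

(b) There are $A,\lambda_*\ge1$ such that, for all $\lambda\ge\lambda_*$ and $K\ge1$,
$$[P_\lambda w]_q\le e^{CK\lambda}\delta+C\big(K^{-2}+K^A\lambda^{-1/2}\big)\|w\|_q.$$

This is proved in Sections 3 and 4. We first deduce the stability results.

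**Proof of Theorem 1.** Let $\rho>\lambda_0\ge\lambda_*$ be powers of $2$, and let $L\ge1$. For dyadic $\lambda\in(\lambda_0,\rho]$, apply (b) with
$$K=\min\big(L\rho/\lambda,\ \lambda^{1/(4A)}\big).$$
Then $K\lambda\le L\rho$, and the coefficients of $\|w\|_q$ sum to at most
$$C\big(L^{-2}+\lambda_0^{-1/(2A)}+\lambda_0^{-1/4}\big).$$
Given $\varepsilon>0$, fix $L$ and $\lambda_0$ so that this is at most $\varepsilon/2$. Apply (a) to $S_{\lambda_0}w$ with $\varepsilon/2$. We obtain
$$[S_\rho w]_q\le e^{C_\varepsilon\rho}\delta+\varepsilon\|w\|_q.$$

Let $k_h=|hB|^{-1}1_{hB}$. By scaling, $\|k_h-S_\rho k_h\|_1\le\varepsilon$ once $\rho h$ exceeds a constant depending on $\varepsilon$. Taking $\rho$ comparable to $1/h$, with a large enough ratio, gives
$$[k_h*w]_q\le e^{C_\varepsilon/h}\delta+2\varepsilon\|w\|_q.$$
For $x\in\Omega$,
$$(k_h*1_\Omega)(x)\,w(x)=(k_h*w)(x)+\int k_h(t)1_\Omega(x+t)\big(w(x)-w(x+t)\big)\,dt.$$
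Since $\Omega$ is Lipschitz, $k_h*1_\Omega\ge c_\Omega>0$ on $\Omega$. Hence
$$c_\Omega\|w\|_q\le e^{C_\varepsilon/h}\delta+2\varepsilon\|w\|_q+\omega_q(w,h).$$
Take $\varepsilon=c_\Omega/4$. ∎

**Proof of Theorem 2.** Fix an integer $k>s$, and an extension $\tilde w$ of $w|_\Omega$ with Besov norm at most $2M$. For $\rho\ge1$,
$$\|\tilde w-S_\rho\tilde w\|_q\le CM\rho^{-s},\qquad\|S_\rho\tilde w\|_{W^{k,q}}\le CM\rho^{k-s}.$$
Stein's linear extension operator $\mathcal E$ is bounded from $W^{j,q}(\Omega)$ to $W^{j,q}(\mathbb R^d)$ for all $j\ge0$ and $1\le q\le\infty$ [19, Ch. VI]. Apply it to the restrictions of these two pieces. It follows that $W=\mathcal Ew$ satisfies
$$\|W\|_q\le C\|w\|_q,\qquad\|W-S_\rho W\|_q\le CM\rho^{-s}.$$
By Bernstein's inequality, $\omega_q(w,h)\le Ch\rho\|w\|_q+CM\rho^{-s}$. Theorem 1 with $h=c/\rho$, for a small fixed $c$, gives
$$\|w\|_q\le e^{C_1\rho}\delta+CM\rho^{-s}\qquad(\rho\ge1).$$
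For small $\delta>0$ take $\rho=|\log\delta|/(2C_1)$, and for $\delta=0$ let $\rho\to\infty$. For the remaining $\delta$, (1.1) follows from $|w|\le2N$.

The last assertion follows from the standard embedding $W^{m,p}(\Omega)\subset B^s_{q,\infty}(\Omega)$. ∎

**Proof of Corollary 4.** In part 1, $\omega_2(w,h)\le C(h/h_0)^{1/2}\|w\|_2$. Apply Theorem 1 with $h=ch_0$ and $c$ small.

In part 2, the Fourier sum over $|k|\le n$ approximates $w$ uniformly within $Ce^{-\sigma n/2}$. Bernstein's inequality gives $\omega_\infty(w,h)\le Chn\|w\|_\infty+Ce^{-\sigma n/2}$ for $hn\le1$. Taking $h=c/n$ yields $\|w\|_\infty\le e^{Cn}\delta+Ce^{-\sigma n/2}$. Now optimize in $n$. ∎

## 3. Proof of Proposition 5 for $d\ge3$

### 3.1. Solutions

Put $\nu=(d-2)/2$. For $\beta\in\mathbb R^d$ with $|\beta|=\tau\ge1$, let
$$p_\beta(\alpha)=(\alpha+i\beta)\cdot(\alpha+i\beta),\qquad G_\beta=p_\beta(D)^{-1}.$$
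The symbol $p_\beta$ vanishes simply on the sphere $\Sigma_\beta=\{\alpha\perp\beta,\ |\alpha|=\tau\}$, which has codimension two. So $1/p_\beta$ is locally integrable. For $f\in L^2(B)$, extended by zero,
$$-\Delta(e^{-\beta\cdot x}G_\beta f)=e^{-\beta\cdot x}f.$$

In coordinates $x=(x_1,x')$ with $\beta=\tau e_1$, define for functions on $B$
$$\|f\|_Y=\operatorname*{ess\,sup}_{x_1}\|(1_Bf)(x_1,\cdot)\|_{L^2},\qquad\|f\|_X=\|f\|_{L^\infty(B)}+\tau^\nu\|f\|_Y.$$
For an operator $R$, let $\|R\|$ be the larger of its norms on $L^2(B)$ and on $X$.

**Lemma 6.** $\|G_{\pm\beta}\|\le C/\tau$.

*Proof.* By symmetry, consider $G_\beta$. After a Fourier transform in $x'$, it is convolution in $x_1$ with a kernel $k(s,\mu)$, where $\mu=|\alpha'|$. By residues,
$$k=\frac{e^{\tau s-\mu|s|}}{2\mu}\quad(\mu>\tau),\qquad k=1_{s<0}\,e^{\tau s}\frac{\sinh\mu s}{\mu}\quad(\mu<\tau).$$
For $\mu<\tau/2$ use $|k|\le|s|e^{-(\tau-\mu)|s|}$. In all cases we get
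$$|k(s,\mu)|\le C\tau^{-1}e^{-|\mu-\tau||s|/2}.$$
Plancherel's theorem gives $\|G_\beta f\|_Y\le C\tau^{-1}\|f\|_{L^2(B)}$. This proves the bounds on $L^2(B)$ and on $Y$.

The kernel bound also gives
$$\int_{|\alpha'|\le4\tau}|k(s,|\alpha'|)|^2\,d\alpha'\le C\tau^{2\nu-2}|s|^{-1}.$$
Since $|s|^{-1/2}$ is locally integrable, Cauchy–Schwarz yields
$$\|1_{|D'|\le4\tau}G_\beta f\|_{L^\infty(\mathbb R^d)}\le C\tau^{\nu-1}\|f\|_Y.$$
Applying $S_{2\tau}$ gives the same bound for $S_{2\tau}G_\beta f$.

Finally, $(1-S_{2\tau})G_\beta=\tau^{-2}m(D/\tau)$, where $m$ is a fixed smooth symbol of order $-2$. Such a symbol has an integrable kernel. So this part has norm at most $C\tau^{-2}$ on $L^\infty$. ∎

Let $\sigma_\beta$ be the uniform probability measure on $\Sigma_\beta=\Sigma_{-\beta}$, and put
$$a(x)=\int e^{i\alpha\cdot x}\,d\sigma_\beta(\alpha),\qquad a_y(x)=a(x-y).$$
The function $a$ is real, even and independent of $x_1$.

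Let $\beta_1=\beta$ and $\beta_2=-\beta$. For $\tau\ge\tau_0(d,N)$, define
$$R_j=(I+G_{\beta_j}v_j)^{-1}-I,\qquad R_j'=R_j+G_{\beta_j}v_j.$$
By Lemma 6, $\|R_j\|\le C\tau^{-1}$ and $\|R_j'\|\le C\tau^{-2}$. For each $y\in\mathbb R^d$, the function
$$u_j=e^{-\beta_j\cdot x}(a_y+R_ja_y)$$
solves $(-\Delta+v_j)u_j=0$ in $B$.

**Lemma 7.** For $R\in\{I,R_j,R_j'\}$,
$$\sup_y\|Ra_y\|_{L^2(B)}+\sup_{x\in B,\ z\in\mathbb R^d}\|(Ra_y)(x)\|_{L^2_y(z+B)}\le C\tau^{-\nu}\|R\|.$$

*Proof.* Let $\varphi$ be any translate of a fixed test function on $\mathbb R^{d-1}$ that equals $1$ on a ball of radius $2$. The measure $\sigma_\beta$ gives mass at most $C\tau^{-2\nu}$ to each unit ball. Hence $\widehat{\varphi a}=\hat\varphi*\sigma_\beta$ has $L^1$ norm at most $C$ and supremum at most $C\tau^{-2\nu}$.

It follows that $\|\varphi a\|_2\le C\tau^{-\nu}$, which bounds the first term. It also follows that convolution with $\varphi a$ has norm at most $C\tau^{-2\nu}$ on $L^2(\mathbb R^{d-1})$.

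For $f\in L^2(z+B)$ these two facts give $\|a*f\|_{L^\infty(B)}\le C\tau^{-\nu}\|f\|_2$ and $\|a*f\|_Y\le C\tau^{-2\nu}\|f\|_2$. Therefore
$$\Big|\int f(y)(Ra_y)(x)\,dy\Big|=|R(a*f)(x)|\le\|R\|\,\|a*f\|_X\le C\tau^{-\nu}\|R\|\,\|f\|_2.$$
This holds for every $x\in B$, since the functions involved are continuous by elliptic regularity. Duality bounds the second term. ∎

Define
$$F_\beta(y)=\int wu_1u_2\,dx,\qquad L^v_\beta(y)=\int w\,a_y\,G_\beta(va_y)\,dx.$$
By (2.1), $\|F_\beta\|_\infty\le Ce^{2\tau}\delta$. Expanding the product $u_1u_2$ gives
$$F_\beta(y)=\int wa_y^2\,dx+Q_\beta(y),\qquad Q_\beta=-L_\beta^{v_1}-L_{-\beta}^{v_2}+Q_\beta',\tag{3.1}$$
where
$$Q_\beta'(y)=\int w\,\big(a_yR_1'a_y+a_yR_2'a_y+(R_1a_y)(R_2a_y)\big)\,dx.$$
The same formula with $R_j$ in place of $R_j'$ gives $Q_\beta$.

Lemma 7 and Cauchy–Schwarz bound the absolute integrals of these kernels, both over $x\in B$ and over $y\in z+B$. Schur's test therefore gives, for all $1\le q\le\infty$,
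$$[Q_\beta]_q\le C\tau^{1-d}\|w\|_q,\qquad[Q_\beta']_q\le C\tau^{-d}\|w\|_q.\tag{3.2}$$

### 3.2. Averaging, and the proof of (a)

Write $\langle\cdot\rangle_\tau$ for the average over $|\beta|=\tau$. Choose $\beta$ uniformly on this sphere, and then choose $\alpha,\alpha'$ independently with law $\sigma_\beta$. Put
$$\xi=\alpha'-\alpha,\qquad\gamma=(\alpha+\alpha')/2.$$
The angle $\vartheta$ between $\alpha$ and $\alpha'$ has density proportional to $\sin^{d-3}\vartheta$, and $|\xi|=2\tau\sin(\vartheta/2)$. By rotation invariance, $\xi$ has density
$$J_\tau(\xi)=c_d\,\tau^{2-d}|\xi|^{-2}\Big(1-\frac{|\xi|^2}{4\tau^2}\Big)^{(d-4)/2}1_{|\xi|<2\tau}.$$
The vectors $\xi,\gamma,\beta$ are mutually orthogonal, and $|\gamma|^2=\tau^2-|\xi|^2/4$. By $O(d)$ invariance, given $\xi$, the directions of $\gamma$ and $\beta$ form a uniformly distributed orthonormal pair in $\xi^\perp$.

Since $a_y(x)^2=\iint e^{-i\xi\cdot(x-y)}\,d\sigma_\beta\,d\sigma_\beta$, we have
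$$\Big\langle\int wa_y^2\,dx\Big\rangle_\tau=\int e^{i\xi\cdot y}J_\tau(\xi)\hat w(\xi)\,d\xi.\tag{3.3}$$

Let $\tau\ge\max(2\lambda,\tau_0)$. The multiplier $\chi(\xi/\lambda)/J_\tau(\xi)$ is smooth, and its kernel has $L^1$ norm at most $C\tau^{d-2}\lambda^2$. Apply it to the average of (3.1). By (3.2) and (3.3),
$$[S_\lambda w]_q\le e^{C\tau}\delta+C\lambda^2\tau^{-1}\|w\|_q.$$
Taking $\tau$ large proves (a).

### 3.3. Proof of (b)

We now also average in $\tau$. Fix a probability density $\kappa\in C_c^\infty(1,2)$. For $0<|\xi|<2\tau$ put
$$b=\frac{2|\gamma|}{|\xi|}=\Big(\frac{4\tau^2}{|\xi|^2}-1\Big)^{1/2},\qquad M_\tau(\xi)=\frac{\psi(\xi/\lambda)}{J_\tau(\xi)}\,\frac{\kappa(b/K)}K\,\frac{\partial b}{\partial\tau},$$
and set $M_\tau=0$ elsewhere. Then
$$\int M_\tau(\xi)J_\tau(\xi)\,d\tau=\psi(\xi/\lambda).$$
Moreover $M_\tau=0$ unless $K\lambda/4\le\tau\le3K\lambda$, so we take $\lambda_*=4\tau_0$.

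Use the identities $\tau\partial_\tau b=(1+b^2)/b$ and $1-|\xi|^2/(4\tau^2)=b^2/(1+b^2)$. They show that
$$M_\tau(\xi)=\tau^{d-3}|\xi|^2\psi(\xi/\lambda)\,\kappa_K(b/K),\qquad\frac bK=\Big(\frac{4(\tau/K\lambda)^2}{|\xi/\lambda|^2}-K^{-2}\Big)^{1/2},$$
where $\{\kappa_K\}_{K\ge1}$ is bounded in $C_c^\infty(1,2)$. Hence the kernel of $M_\tau(D)$ has $L^1$ norm at most $C\tau^{d-3}\lambda^2$, uniformly in $K$.

Apply $M_\tau(D)$ to the average of (3.1) and integrate in $\tau$. By (3.2), the term $Q_\beta'$ contributes at most
$$C\lambda^2\|w\|_q\int_{K\lambda/4}^\infty\tau^{-3}\,d\tau\le CK^{-2}\|w\|_q.$$
Writing $I^v=\int M_\tau(D)\langle L^v_\beta\rangle_\tau\,d\tau$, we obtain
$$(2\pi)^d[P_\lambda w]_q\le e^{CK\lambda}\delta+CK^{-2}\|w\|_q+[I^{v_1}]_q+[I^{v_2}]_q.$$
It remains to prove, for $v\in\{v_1,v_2\}$, that
$$[I^v]_q\le CK^A\lambda^{-1/2}\|w\|_q.\tag{3.4}$$

**Step 1: the symbol of $I^v$.** Inserting the definition of $a_y$ gives
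$$L_\beta^v(y)=(2\pi)^{-d}\iint e^{i\xi\cdot y}\int\frac{\hat v(\eta)\hat w(\xi-\eta)}{p_\beta(\alpha+\eta)}\,d\eta\,d\sigma_\beta(\alpha)\,d\sigma_\beta(\alpha').$$
We have $\hat v,\hat w\in L^2\cap L^\infty$, and $1/p_\beta\in L^1+L^\infty$ locally uniformly in $\beta$. This justifies the uses of Fubini's theorem below.

Put $\eta'=\xi-\eta$. For the rest of this section, $c$ denotes the cosine $\eta\cdot\eta'/(|\eta||\eta'|)$. The component of $\eta$ orthogonal to $\xi$ has length $|\eta||\eta'|\sqrt{1-c^2}/|\xi|$. Since $\alpha=\gamma-\xi/2$ and $p_\beta(\alpha)=0$,
$$\begin{aligned}p_\beta(\alpha+\eta)&=-\eta\cdot\eta'+2\eta\cdot(\gamma+i\beta)\\&=|\eta||\eta'|\Big(-c+r\sqrt{1-c^2}\,\big(b\cos\phi+i\sqrt{1+b^2}\sin\phi\big)\Big).\end{aligned}$$
Given $\xi$ and $\tau$, the pair $(r\cos\phi,r\sin\phi)$ has the law of the first two coordinates of a uniform point on $S^{d-2}$. Thus $\phi$ is uniform and independent of $r$. For $d=3$ we have $r=1$. For $d\ge4$, $r$ has density $(d-3)r(1-r^2)^{(d-5)/2}$ on $(0,1)$.

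For $0<a_1<a_2$ and real $t\ne\pm a_1$,
$$\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{t+a_1\cos\phi+ia_2\sin\phi}=\frac{\operatorname{sgn}(t)\,1_{|t|>a_1}}{\sqrt{t^2+a_2^2-a_1^2}}.$$
This follows by residues. The polynomial $\frac{a_1+a_2}2z^2+tz+\frac{a_1-a_2}2$ has both roots in the unit disc if $|t|<a_1$, and exactly one if $|t|>a_1$.

Use this formula to average in $\phi$, and change variables from $\tau$ to $b$. The result is
$$I^v(y)=(2\pi)^{-d}\iint e^{i(\eta+\eta')\cdot y}\,\psi\Big(\frac{\eta+\eta'}\lambda\Big)\frac{\Psi_K(c)}{|\eta||\eta'|}\,\hat v(\eta)\hat w(\eta')\,d\eta\,d\eta',\tag{3.5}$$
where
$$\Psi_K(c)=-\operatorname{sgn}(c)\;\mathbb E_r\frac{H\big(K^2r^2(1-c^2)/c^2\big)}{\sqrt{c^2+(1-c^2)r^2}},\qquad H(x)=\int_{xt^2<1}\kappa(t)\,dt.$$
The function $H$ is smooth, equals $1$ for $x\le1/4$, and vanishes for $x\ge1$.

**Step 2: smoothness of $\Psi_K$.** We claim that
$$\|\Psi_K\|_{C^k[-1,1]}\le C_kK^{2k}\qquad(k\ge0).\tag{3.6}$$
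For $|c|\ge1/4$, differentiate under the expectation. For $|c|\le1/2$ and $d=3$, we have $\Psi_K=0$. For $|c|\le1/2$ and $d\ge4$, the substitution $r=|c|u$ gives
$$\Psi_K(c)=-(d-3)\,c\int_0^{2/\sqrt3}\frac{u\,(1-c^2u^2)^{(d-5)/2}\,H\big(K^2(1-c^2)u^2\big)}{\sqrt{1+(1-c^2)u^2}}\,du.$$
Here $c^2u^2\le1/3$, so we may again differentiate under the integral. This proves (3.6).

**Step 3: separation of variables.** Extend the function $\Psi_K(e\cdot e')$ from $S^{d-1}\times S^{d-1}$ by homogeneity of degree zero in each variable. Multiply it by radial cutoffs supported near the unit spheres, and expand in a Fourier series on $(-\pi,\pi)^{2d}$. This gives
$$\Psi_K(e\cdot e')=\sum_{n,n'\in\mathbb Z^d}\Lambda_{nn'}\exp(in\cdot e)\exp(in'\cdot e')\qquad(|e|=|e'|=1).$$
By (3.6), for each $k$ the sum $\sum|\Lambda_{nn'}|(1+|n|)^k(1+|n'|)^k$ is at most a constant times a power of $K$.

Let $T_n=|D|^{-1}\exp(in\cdot D/|D|)$. Then (3.5) reads
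$$I^v=(2\pi)^d\sum_{n,n'}\Lambda_{nn'}\,P_\lambda\big((T_nv)(T_{n'}w)\big).\tag{3.7}$$
The kernel $k_n$ of $T_n$ is homogeneous of degree $1-d$ and smooth away from $0$. Its $C^1$ norm on the unit sphere is at most $C_n=C(1+|n|)^{k_0}$, with $k_0=k_0(d)$. Considering $|t|\le|x|/2$ and $|t|>|x|/2$ separately, we get
$$|k_n(x+t)-k_n(x)|\le CC_n|t|^{1/2}\big(|x|^{1/2-d}+|x+t|^{1/2-d}\big).$$
For $f$ supported in $B$ and $1\le q\le\infty$, Young's inequality now gives
$$[T_nf]_q+|t|^{-1/2}[T_nf(\cdot+t)-T_nf]_q\le CC_n\|f\|_q.$$
Use this for $v$ with exponent $\infty$, and for $w$ with exponent $q$. The product rule for differences and (2.2) give
$$\big[P_\lambda\big((T_nv)(T_{n'}w)\big)\big]_q\le CC_nC_{n'}\lambda^{-1/2}\|w\|_q.$$
Summing in (3.7) proves (3.4), and hence (b). ∎

## 4. Proof of Proposition 5 for $d=2$

### 4.1. Solutions

Identify $\mathbb R^2$ with $\mathbb C$. All integrals in this section are with respect to area. For $z,z'\in B$ and $t\in\mathbb C$, put
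$$F_1(z,z',t)=\frac{\chi(z'+t)}{4\pi^2(z-z'-t)\,\bar t},\qquad F_2=\overline{F_1}.$$
Let $\Theta$ be a holomorphic polynomial and $E=e^{2i\operatorname{Re}\Theta}$. Define
$$T_jf(z)=\int_B\int F_j(z,z',t)\,\overline{E(z'+t)}\,E(z')\,v_j(z')f(z')\,dt\,dz'.$$
The functions $1/(\pi z)$ and $1/(\pi\bar z)$ are fundamental solutions of $\bar\partial$ and $\partial$. So in $B$,
$$4\partial(E\bar\partial T_1f)=Ev_1f,\qquad4\bar\partial(E\partial T_2f)=Ev_2f.$$
Suppose that $\mu_j=\sum_{n\ge0}T_j^n1$ converges uniformly. Then $u_1=e^{i\Theta}\mu_1$ and $u_2=e^{i\overline\Theta}\mu_2$ solve $(-\Delta+v_j)u_j=0$ in $B$, and $u_1u_2=E\mu_1\mu_2$.

Consider the norm
$$\|F\|_*=\int\Big(\sup_{z\in B}\int_B|F(z,z',t)|\,dz'\Big)dt.$$
We claim that $F=F_1$ and $F=F_2$ satisfy
$$\|F\|_*\le C,\qquad\|F(\cdot,\cdot,\cdot+s)-F\|_*\le C|s|^{1/2}.\tag{4.1}$$
Indeed, $F_1=\Gamma_z(z'+t)\,\Gamma(t)$, where $\Gamma_z(h)=\chi(h)/(4\pi^2(z-h))$ and $\Gamma(t)=\chi(t/3)/\bar t$. Uniformly in $z$, both factors have bounded $L^1$ norm and $L^1$ modulus of continuity $O(|s|^{1/2})$. Integrating the first factor in $z'$ and the second in $t$ gives (4.1).

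### 4.2. Proof of (b)

Let $\lambda/2\le|\xi|\le2\lambda$ and $\Theta=-\bar\xi z/2$. Then $E(z)=e^{-i\xi\cdot z}$, and $\overline{E(z'+t)}E(z')=e^{i\xi\cdot t}$.

The operator $T_j$ is therefore unchanged if we replace $F_j$ by $F_j^\lambda=(S_{2\lambda}-S_{\lambda/4})F_j$, with the multipliers acting in $t$. Put
$$m(t)=N\sup_{z\in B}\int_B|F_1^\lambda(z,z',t)|\,dz'.$$
By (4.1) and (2.2), $\|m\|_1\le C\lambda^{-1/2}$. Choose $\lambda_*$ so that this is at most $1/2$.

By induction on $n\ge1$,
$$T_j^n1(z)=\int e^{i\xi\cdot t}\mathcal A_{j,n}(z,t)\,dt,\qquad|\mathcal A_{j,n}(z,t)|\le m^{*n}(t),$$
where $\mathcal A_{j,n}$ does not depend on $\xi$. Thus the series for $\mu_j$ converge, $|\mu_j|\le2$, and
$$\mu_1\mu_2=1+\int e^{i\xi\cdot t}\mathcal A(z,t)\,dt,\qquad|\mathcal A(z,t)|\le\sum_{n\ge1}(n+1)m^{*n}(t).$$
It follows that
$$\int wu_1u_2=\hat w(\xi)+\widehat W(\xi),\qquad W(y)=\int w(y+t)\mathcal A(y+t,t)\,dt.$$
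By Young's inequality, $\|W\|_q\le C\lambda^{-1/2}\|w\|_q$. By (2.1) and Fourier inversion, $\|P_\lambda(w+W)\|_\infty\le e^{C\lambda}\delta$. Hence
$$[P_\lambda w]_q\le e^{C\lambda}\delta+C\lambda^{-1/2}\|w\|_q,$$
which implies (b).

### 4.3. Proof of (a)

We use Bukhgeim's phase $\Theta=\tau(z-y)^2$, with $\tau$ large, and integrate over its centre $y$, as in [3, 5]. Write $E_y(z)=e^{2i\tau\operatorname{Re}(z-y)^2}$. The operator
$$Uf(y)=\frac{2\tau}\pi\int E_y(z)f(z)\,dz$$
is the Fourier multiplier $e^{-i(\xi_1^2-\xi_2^2)/(8\tau)}$. In particular it is unitary on $L^2$, and $\|Uf\|_\infty\le\|\hat f\|_1$. For every $\Lambda>0$ this gives
$$\Big|\int E_yf\Big|\le\|f-S_\Lambda f\|_1+C\tau^{-1}\Lambda^2\|f\|_1.$$
Take $\Lambda=\tau^{2/5}$ and use (2.2). For any $F$ satisfying (4.1), and $k=1,2$, we obtain
$$\sup_{z\in B}\int_B\sup_{y\in\mathbb C}\Big|\int F(z,z',t)\,\overline{E_y(t)}^{\,k}\,dt\Big|\,dz'\le C\tau^{-1/5}.\tag{4.2}$$

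Hence $T_j$ has norm $O(\tau^{-1/5})$ on $L^\infty(B)$, uniformly in $y$. The supremum over $y$ in (4.2) is inside the $z'$ integral. So by Minkowski's inequality, the same bound holds on the space
$$Z=L^\infty_z\big(B;L^2_y(2B)\big).$$

Next, writing $h=z'+t$,
$$\|T_11\|_Z\le C\sup_{|h|\le2}\Big\|\int_B\frac{E_y(z')v_1(z')}{\bar h-\bar z'}\,dz'\Big\|_{L^2_y(2B)}\le C\tau^{-1}\sqrt{\log\tau}.$$
For the last inequality, estimate the part $|h-z'|<1/\tau$ absolutely, and apply the unitarity of $U$ to the rest. The same bound holds for $T_21$. Summing the Neumann series, we get
$$\sup_{z\in B}\|\mu_1\mu_2-1-T_11-T_21\|_{L^1_y(2B)}\le C\tau^{-6/5}\sqrt{\log\tau}.\tag{4.3}$$

Let $|\xi|\le2\lambda$ and $\varphi(y)=\chi(y)e^{-i\xi\cdot y}$. From the symbol of $U$, we have $\|U\varphi-\varphi\|_\infty\le C_\lambda/\tau$. Expanding the squares shows that
$$E_y(z)\,\overline{E_y(z'+t)}\,E_y(z')=E_y(z-t)\,e^{4i\tau\operatorname{Re}(t(z-z'-t))}.$$
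Therefore
$$\frac{2\tau}\pi\int\varphi(y)E_y(z)\,T_j1(z)\,dy=\int_B\int F_j(z,z',t)\,v_j(z')\,(U\varphi)(z-t)\,e^{4i\tau\operatorname{Re}(t(z-z'-t))}\,dt\,dz'.$$
Replacing $U\varphi$ by $\varphi$ changes this by $O_\lambda(\tau^{-1})$. The function $F_j\,\varphi(z-t)$ satisfies (4.1) with a constant depending on $\lambda$. The exponential equals $\overline{E_{(z-z')/2}(t)}^{\,2}$ times a unimodular factor independent of $t$. So by (4.2), the whole expression is $O_\lambda(\tau^{-1/5})$.

Together with (4.3), this proves that, uniformly in $z\in B$,
$$\frac{2\tau}\pi\int\varphi(y)\,u_1(z;y)\,u_2(z;y)\,dy=e^{-i\xi\cdot z}+O_\lambda(\tau^{-1/6}).$$
Multiply by $w(z)$, integrate, and use (2.1) with $|u_j|\le e^{C\tau}$. We find
$$\sup_{|\xi|\le2\lambda}|\hat w(\xi)|\le e^{C\tau}\delta+C_\lambda\tau^{-1/6}\|w\|_1.$$
Since $\|w\|_1\le C\|w\|_q$, Fourier inversion and a large choice of $\tau$ prove (a). ∎

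## 5. Proof of Theorem 3

Now $\Omega=B$. The following lemma is essentially in [13].

**Lemma 8.** Let $v_1,v_2$ be supported in $\{|x|\le1/2\}$, with $\|v_j\|_\infty\le1$. Suppose that $\langle(\Phi_1-\Phi_2)Y,Y'\rangle=0$ for all spherical harmonics $Y,Y'$ whose degrees satisfy $\ell+\ell'<n$. Then $\delta\le Ce^{-n/2}$.

*Proof.* Write $\Phi_0$ for the map of the zero potential. The first Dirichlet eigenvalue of $B$ exceeds $2$, so the Dirichlet resolvent $(-\Delta+v_j)^{-1}$ has norm at most $1$ on $L^2$.

Let $h,h'$ be the harmonic extensions of $L^2$-normalized $Y,Y'$. Alessandrini's identity gives
$$\langle(\Phi_j-\Phi_0)Y,Y'\rangle=\int v_j\,\big(h-(-\Delta+v_j)^{-1}(v_jh)\big)\,\overline{h'}=O(2^{-\ell-\ell'}).$$
Sum over an orthonormal basis, keeping the terms with $\ell+\ell'\ge n$. The number of basis elements of degree $\ell$, and their supremum norms, grow polynomially in $\ell$. Since $\log2>1/2$, the claim follows for each of the three operator norms. ∎

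### 5.1. The Besov case and the case $p\ge q$

We use the real part of Mandache's complex example and compare it with its negative. Let $\theta$ be the polar angle in the $(x_1,x_2)$ plane. Fix a nonzero real test function $\phi$, independent of $\theta$ and supported in $\{|x|<1/2,\ (x_1,x_2)\ne0\}$. Put
$$v_1=-v_2=\varepsilon n^{-s}\phi\cos n\theta.$$
Then $\|v_j\|_{W^{k,\infty}}\le C_k\varepsilon n^{k-s}$ for every $k$. Hence $\|v_j\|_{\mathcal X}\le C\varepsilon$, by interpolation in the Besov case. Also $\|v_1-v_2\|_q\ge c\varepsilon n^{-s}$. Fix $\varepsilon$ small.

Choose a basis of spherical harmonics whose dependence on $\theta$ is $e^{ik\theta}$, where $|k|\le\ell$. Let $Y,Y'$ be two of them, with indices $k,k'$ and $\ell+\ell'<n$. Then $|k-k'|<n$.

Each $v_j$ is invariant under rotation by $2\pi/n$, so $\langle\Phi_jY,Y'\rangle=0$ unless $k=k'$. Rotation by $\pi/n$ exchanges $v_1$ and $v_2$, and it leaves the matrix elements with $k=k'$ unchanged. Thus $\langle(\Phi_1-\Phi_2)Y,Y'\rangle=0$ in both cases, and Lemma 8 applies.

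### 5.2. The case $p<q$, $mp\ge d$

This case includes Novikov's class. We construct a radial potential, concentrated at scale $1/n$, that is exactly invisible to all harmonics of degree less than $n$. Put $R=8n$ and $\mathcal D=r\partial_r+2$. Let $\mathcal Z$ be the Banach space of real $V\in W^{m+1,1}(\mathbb R)$ supported in $[1,R]$, with norm
$$\|V\|_{\mathcal Z}=\sum_{j=0}^{m+1}\frac1{j!}\int|\mathcal D^jV|\,r^d\,dr.$$
All constants below are independent of $n$.

**Step 1: vanishing moments.** We construct $g\in\mathcal Z$ such that, for a fixed $R_0$,
$$\|g\|_{\mathcal Z}\le1,\qquad\int_1^{R_0}|g|\,dr\ge c,\qquad\int g\,r^{2\ell+d-1}\,dr=0\quad(0\le\ell<n).\tag{5.1}$$

Fix a nonzero real odd $f\in C_c^\infty(-1/2,1/2)$. Its Bernstein polynomial
$$f_n(x)=\sum_{j=0}^{4n}f\Big(\frac j{2n}-1\Big)\binom{4n}j\Big(\frac{1+x}2\Big)^j\Big(\frac{1-x}2\Big)^{4n-j}$$
is odd and divisible by $(1-x)^n$. It converges to $f$ in $C^k[-1,1]$ for every $k$ [12, §1.8]. Write
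$$f_n(\cos\theta)=\sum_{0<k<4n,\ k\text{ odd}}c_{k,n}\cos k\theta.$$
The coefficients decay faster than any power of $k$, uniformly in $n$. For some fixed $k$, they have a nonzero limit as $n\to\infty$. Since $f_n(\cos\theta)=O(\theta^{2n})$, we also have $\sum_kc_{k,n}k^{2\ell}=0$ for $\ell<n$.

Take a nonzero real even $\phi\in C_c^\infty(-1,1)$ and a small fixed $c_0>0$, and put
$$g(r)=c_0\,r^{1-d}\sum_kc_{k,n}\,\phi(r-2k).$$
The bumps have disjoint supports in $[1,R]$, and the first two properties in (5.1) follow. The third holds because $\int\phi(r)(r+2k)^{2\ell}\,dr$ is an even polynomial in $k$ of degree at most $2\ell$.

**Step 2: the nonlinear correction.** The expansion used here is related to Simon's $A$-amplitude [18] and to the radial Born approximation [6].

For $k\ge1$, let $\Delta_k=\{r_1>t_1>r_2>\dots>t_{k-1}>r_k>0\}$. On this set,
$$\sigma:=\frac{r_1\cdots r_k}{t_1\cdots t_{k-1}}\in[r_k,r_1].$$
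Define $\mathcal T_k(V_1,\dots,V_k)$ as the density of a push-forward under the submersion $\sigma$:
$$\int\varphi\;\mathcal T_k(V_1,\dots,V_k)\,dr=\int_{\Delta_k}\varphi(\sigma)\prod_{i=1}^kV_i(r_i)\,dr\,dt.$$
Then $\mathcal T_1V=V$. If all $V_i$ are supported in $[1,R]$, so is $\mathcal T_k(V_1,\dots,V_k)$. In that case all $t_i\ge1$, and $\int_1^\infty t^{-d}\,dt\le1$. Hence
$$\int|\mathcal T_k(V_1,\dots,V_k)|\,r^d\,dr\le\prod_i\int|V_i|\,r^d\,dr.$$

The map $\mathcal T_k$ commutes with the simultaneous dilations $V_i\mapsto a^2V_i(a\,\cdot)$. Differentiating at $a=1$ gives the Leibniz rule
$$\mathcal D\mathcal T_k(V_1,\dots,V_k)=\sum_i\mathcal T_k(V_1,\dots,\mathcal DV_i,\dots,V_k).$$
So $\mathcal T_k$ has norm at most $1$ as a multilinear map on $\mathcal Z$.

For $0<\varepsilon\le1/20$, the map $V\mapsto\varepsilon g-\sum_{k\ge2}\mathcal T_k(V,\dots,V)$ is therefore a contraction of the ball $\|V\|_{\mathcal Z}\le2\varepsilon$. Its fixed point satisfies
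$$\sum_{k\ge1}\mathcal T_k(V,\dots,V)=\varepsilon g,\qquad\|V-\varepsilon g\|_{\mathcal Z}\le5\varepsilon^2.\tag{5.2}$$

**Step 3: invisibility.** Let $Y$ be a spherical harmonic of degree $\ell<n$, and put $j=2\ell+d-1$. The function $r^\ell y(r)Y$ solves the Schrödinger equation with potential $V(|x|)$ in $\mathbb R^d$ if
$$y(r)=1+\int_0^rt^{-j}\int_0^tu^jV(u)y(u)\,du\,dt.$$
Iterate this Volterra equation, and use (5.2) and (5.1):
$$R^jy'(R)=\int r^jVy\,dr=\sum_{k\ge1}\int r^j\,\mathcal T_k(V,\dots,V)\,dr=\varepsilon\int r^jg\,dr=0.$$
Thus $y$ is constant for $r\ge R$. The constant is nonzero by uniqueness for ordinary differential equations.

Put $\lambda=2R=16n$, $v_1(x)=\lambda^2V(\lambda|x|)$ and $v_2=0$. Then $v_1$ is supported in $\{|x|\le1/2\}$. Provided $\|v_1\|_\infty\le1$, the map $\Phi_1$ is defined, and the rescaled solutions show that $\Phi_1Y=\ell Y=\Phi_2Y$ for $\ell<n$.

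**Step 4: norms.** The $\mathcal Z$ norm controls $V,V',\dots,V^{(m)}$ in $L^\infty\cap L^1(r^{d-1}dr)$. Since $V$ vanishes for $r<1$, we get $\|V(|\cdot|)\|_{W^{m,p}(\mathbb R^d)}\le C\varepsilon$ and $\|V\|_\infty\le C\varepsilon$. By (5.1) and (5.2), $\|V(|\cdot|)\|_{L^q(\mathbb R^d)}\ge c\varepsilon$ for small $\varepsilon$.

Choose $\varepsilon=\varepsilon_0\lambda^{d/p-m-2}$. Since $mp\ge d$, scaling gives
$$\|v_1\|_\infty+\|v_1\|_{W^{m,p}}\le C\varepsilon_0,\qquad\|v_1\|_q\ge c\,\varepsilon_0\,\lambda^{-(m-d/p+d/q)}.$$
Fix $\varepsilon_0$ small. Lemma 8 gives $\delta\le Ce^{-n/2}$, which completes the proof of Theorem 3. ∎

## References

1. G. Alessandrini, *Stable determination of conductivity by boundary measurements*, Appl. Anal. 27 (1988), 153–172.
2. E. Beretta, M. V. de Hoop, F. Faucher, O. Scherzer, *Inverse boundary value problem for the Helmholtz equation: quantitative conditional Lipschitz stability estimates*, arXiv:1510.02366.
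3. E. Blåsten, O. Yu. Imanuvilov, M. Yamamoto, *Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials*, arXiv:1504.02207.
4. A. L. Bukhgeim, *Recovering a potential from Cauchy data in the two-dimensional case*, J. Inverse Ill-Posed Probl. 16 (2008), 19–33.
5. C. I. Cârstea, J.-N. Wang, *Uniqueness for the inverse Schrödinger problem in the plane with $L^p$ potentials, $p>1$*, arXiv:2609.28046.
6. T. Daudé, F. Macià, C. Meroño, F. Nicoleau, *Stable factorization of the Calderón problem via the Born approximation*, arXiv:2402.06321.
7. B. Haberman, D. Tataru, *Uniqueness in Calderón's problem with Lipschitz conductivities*, Duke Math. J. 162 (2013).
8. M. I. Isaev, *Exponential instability in the Gel'fand inverse problem on the energy intervals*, arXiv:1012.2193.
9. M. I. Isaev, R. G. Novikov, *Energy and regularity dependent stability estimates for the Gel'fand inverse problem in multidimensions*, J. Inverse Ill-Posed Probl. 20 (2012).
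10. M. I. Isaev, R. G. Novikov, *Effectivized Hölder-logarithmic stability estimates for the Gel'fand inverse problem*, arXiv:1404.0342.
11. T. Liimatainen, M. Salo, W. Trad, *Improved stability of low Fourier modes in inverse problems for potentials*, arXiv:2608.20673.
12. G. G. Lorentz, *Bernstein Polynomials*, University of Toronto Press, 1953.
13. N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems 17 (2001), 1435–1444.
14. R. G. Novikov, *New global stability estimates for the Gel'fand–Calderon inverse problem*, Inverse Problems 27 (2011); arXiv:1002.0153.
15. R. G. Novikov, M. Santacesaria, *A global stability estimate for the Gel'fand–Calderón inverse problem in two dimensions*, arXiv:1008.4888.
16. M. Santacesaria, *New global stability estimates for the Calderón problem in two dimensions*, arXiv:1110.0335.
17. M. Santacesaria, *A Hölder-logarithmic stability estimate for an inverse problem in two dimensions*, arXiv:1306.0763.
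18. B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. 150 (1999), 1029–1057.
19. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
20. J. Sylvester, G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. of Math. 125 (1987), 153–169.
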